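\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\astab}{astab}

\begin{document}

\title{Generalized cover ideals of trees and balanced colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{monomial ideals, associated primes, trees, colourings,
persistence property, index of stability}
\subjclass[2020]{13F20, 13F55, 05C15}

\begin{abstract}
Let $J_t(G)$ be the partial $t$-cover ideal of a tree $G$. Bhat, Biermann,
and Van Tuyl found the associated primes of all powers of $J_t(G)$, and
deduced the persistence property and a formula for the index of stability.
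We give a short proof of these results. A greedy colouring of the tree shows
that membership of a monomial in $J_t(G)^s$ is decided by one inequality at
each vertex, and the associated primes can be read off from these
inequalities. The same test shows that $J_t(G)$ is normal.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $R = k[x_1,\ldots,x_n]$, where $k$ is a field. For an ideal
$I \subseteq R$, write $\Ass(I)$ for the set of its {\it associated primes},
the prime ideals of the form $I:\langle T\rangle$ with $T \in R$. By a
theorem of Brodmann \cite{B}, the sequence $\Ass(I), \Ass(I^2), \ldots$ is
eventually constant. The first $s \geq 1$ from which it is constant is the
{\it index of stability} $\astab(I)$. If each term of the sequence is
contained in the next, then $I$ has the {\it persistence property}.

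Persistence holds for edge ideals \cite{MMV} and for cover ideals of perfect
graphs \cite{FHVT}, but it can fail for square-free monomial ideals
\cite{KSS}. Bhat, Biermann, and Van Tuyl \cite{BBV} found a family for which
one can both prove persistence and compute the index of stability. To
describe it, take a finite simple graph $G$ whose vertex set $V_G$ is the set
of variables of $R$. Write $N(x)$ for the set of neighbours of a vertex $x$,
and $\Delta(G)$ for the largest size of such a set.

\begin{definition}[\cite{BBV}]\label{partial}
For $t \geq 1$, the {\it partial $t$-cover ideal} of $G$ is
\[
J_t(G) = \bigcap_{x \in V_G}\ \bigcap_{S \subseteq N(x),\ |S| = t}
\langle \{x\} \cup S \rangle .
\]
\end{definition}

\noindent
An empty intersection is understood to be $R$, and $J_1(G)$ is the usual
cover ideal. The purpose of this paper is to give a simple proof of the
following result.

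\begin{theorem}[{\cite[Theorem 1.2]{BBV}}]\label{maintheorem}
If $G$ is a tree and $t \geq 1$, then $J_t(G)$ has the persistence property,
and
\[
\astab(J_t(G)) =
\begin{cases}
1 & \text{if $t=1$,}\\
\min\{s \geq 1 \mid s(t-1) \geq \Delta(G)-1\} & \text{if $t>1$.}
\end{cases}
\]
\end{theorem}

\noindent
We also recover the stronger statement \cite[Theorem 4.1]{BBV}, which lists
$\Ass(J_t(G)^s)$ for every $s$ (see Theorem \ref{assprimes}).

The proof in \cite{BBV}, which is the only earlier one we know, localizes at
an associated prime, shows that the resulting graph is connected, and settles
star graphs separately. It then excludes all other trees by classifying the
generators near a leaf and running a case analysis of exchanges between
products of generators. None of these steps is needed here. We instead decide
exactly which monomials lie in $J_t(G)^s$. This is a colouring problem, and
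on a tree it is solved by adding one leaf at a time and giving that leaf the
least used colours.

Several ingredients have precedents. The translation of powers of cover
ideals into colourings comes from Francisco, H\`a, and Van Tuyl
\cite[Section 3]{FHVT}, and the normalization of the monomial $T$ in
Section 4 appears in their proof of \cite[Lemma 2.11]{FHVT}. Taking the least
used colours first is the standard greedy rule of load balancing (cf.\
\cite{G}), and a cyclic even distribution is used for star graphs in
\cite[Section 3]{BBV}. For $t=2$, our membership test is an integral
counterpart of a result of Hosseinian and Butenko \cite{HB}. They describe,
by star inequalities, the polytope of those vertex sets of a tree that induce
a subgraph of maximal degree at most one. We use none of these results in our
proofs.

Section 2 sets up the colouring problem. Section 3 solves it for trees and
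derives normality as an application. In Section 4 we find the associated
primes and deduce Theorem \ref{maintheorem}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

We rely on one standard fact about associated primes
\cite[Section 1.3]{HH}: each associated prime of a monomial ideal $I$ is
generated by variables, and equals $I:\langle T\rangle$ for some monomial $T$.

Fix integers $s,t \geq 1$. We write $a^+ = \max\{a,0\}$, and
$x_W = \prod_{x \in W} x$ for $W \subseteq V_G$. If $T$ is a monomial in
which the variable $x$ has exponent $\deg_x T$, we put
\[
b_T(x) = (s - \deg_x T)^+ .
\]

\begin{definition}
A {\it colouring} of $G$ assigns to each vertex $x$ a set of colours
$C(x) \subseteq \{1,\ldots,s\}$; adjacent vertices may share colours. For
$c \in C(x)$, the {\it load} of $c$ at $x$ is
\[
\ell(x,c) = |\{y \in N(x) \mid c \in C(y)\}| .
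\]
\end{definition}

\noindent
Thus there are $|C(x)|$ loads at $x$, one for each colour of $x$.

\begin{lemma}\label{dictionary}
A monomial $T$ lies in $J_t(G)^s$ if and only if $G$ has a colouring with
$|C(x)| = b_T(x)$ for all $x$ in which every load is at most $t-1$.
\end{lemma}

\begin{proof}
As $J_t(G)$ is a square-free monomial ideal, $T \in J_t(G)^s$ if and only if
$T$ is divisible by a product $x_{W_1}\cdots x_{W_s}$ with every
$x_{W_c} \in J_t(G)$. Tuples $(W_1,\ldots,W_s)$ of subsets of $V_G$
correspond bijectively to colourings by $C(x) = \{c \mid x \notin W_c\}$. By
Definition \ref{partial}, $x_{W_c} \in J_t(G)$ if and only if no vertex
outside $W_c$ has $t$ neighbours outside $W_c$, that is, all loads of the
colour $c$ are at most $t-1$. The exponent of $x$ in the product is
$s - |C(x)|$, so the product divides $T$ if and only if $|C(x)| \geq b_T(x)$
for all $x$. Discarding colours increases no load, so we may ask for equality.
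\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Star inequalities}

In this section we describe the monomials of $J_t(G)^s$ when $G$ is a tree.
For a monomial $T$ and an edge $\{x,y\}$, put
\[
w_T(x,y) = (b_T(x) + b_T(y) - s)^+ .
\]
This is the least number of colours that two subsets of $\{1,\ldots,s\}$ of
sizes $b_T(x)$ and $b_T(y)$ can share. In particular,
\begin{equation}\label{wbound}
0 \leq w_T(x,y) \leq \min\{b_T(x), b_T(y)\}.
\end{equation}

\begin{theorem}\label{membership}
Let $G$ be a tree. A monomial $T$ lies in $J_t(G)^s$ if and only if, at every
vertex $x$,
\begin{equation}\label{star}
\sum_{y \in N(x)} w_T(x,y) \leq (t-1)\, b_T(x).
\end{equation}
\end{theorem}

The point is that on a tree we can make all overlaps as small as possible and
spread them evenly at the same time.

\begin{lemma}\label{balanced}
Let $G$ be a tree and let $b: V_G \to \{0,\ldots,s\}$. There is a colouring
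with $|C(x)| = b(x)$ for all $x$ such that
\begin{enumerate}
\item[$(i)$] $|C(x) \cap C(y)| = (b(x)+b(y)-s)^+$ for every edge $\{x,y\}$;
\item[$(ii)$] any two loads at the same vertex differ by at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V_G|$, the case of one vertex being trivial. Let $y$ be
a leaf with neighbour $x$, and colour $G \setminus \{y\}$ by induction. List
the $s$ colours as follows: first the $s-b(x)$ colours outside $C(x)$, then
the colours of $C(x)$ in order of non-decreasing load at $x$. Let $C(y)$
consist of the first $b(y)$ colours of the list. Then $(i)$ holds for the new
edge.

The loads at $y$ are $0$ or $1$, and the only old loads that change are at
$x$. These lay in $\{q,q+1\}$ for some $q$, and we have raised some of them
by one, smallest first. If only loads equal to $q$ were raised, then all of
them are still in $\{q,q+1\}$. Otherwise every load equal to $q$ was raised,
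and all of them are now in $\{q+1,q+2\}$. So $(ii)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{membership}]
In any colouring with $|C(x)| = b_T(x)$ for all $x$, double counting gives
\begin{equation}\label{count}
\sum_{y \in N(x)} w_T(x,y) \leq \sum_{y \in N(x)} |C(x) \cap C(y)|
= \sum_{c \in C(x)} \ell(x,c).
\end{equation}
If $T \in J_t(G)^s$, apply \eqref{count} to the colouring of Lemma
\ref{dictionary} to obtain \eqref{star}.

Conversely, assume \eqref{star} at every vertex, and take the colouring of
Lemma \ref{balanced} for $b = b_T$. By $(i)$, equality holds in
\eqref{count}, so the loads at $x$ have sum at most $(t-1)|C(x)|$. If one of
them were at least $t$, then by $(ii)$ the others would be at least $t-1$,
and the sum would be too large. Hence $T \in J_t(G)^s$ by Lemma
\ref{dictionary}.
\end{proof}

\begin{remark}
Some hypothesis on $G$ is necessary. If $G$ is a triangle, $t=1$, and $s=2$,
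then $T = x_1x_2x_3$ satisfies \eqref{star} at every vertex, but $J_1(G)^2$
is generated in degree four.
\end{remark}

\subsection{An application}
The next consequence is not used in Section 4. Recall that an ideal is
{\it normal} if all its powers are integrally closed. The integral closure of
a monomial ideal $I$ is generated by the monomials $T$ such that
$T^p \in I^p$ for some $p \geq 1$ (see \cite[Section 1.4]{HH}).

\begin{corollary}
If $G$ is a tree and $t \geq 1$, then $J_t(G)$ is normal.
\end{corollary}

\begin{proof}
Replacing $(T,s)$ by $(T^p,ps)$ multiplies both sides of \eqref{star} by $p$.
So $T^p \in J_t(G)^{ps}$ implies $T \in J_t(G)^s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Associated primes of the powers}

We now read off the associated primes from Theorem \ref{membership}.

\begin{theorem}[{\cite[Theorem 4.1]{BBV}}]\label{assprimes}
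Let $G$ be a tree. For all $s,t \geq 1$,
\[
\Ass(J_t(G)^s) = \big\{ \langle \{x\} \cup S \rangle \ \big|\
x \in V_G,\ S \subseteq N(x),\ t \leq |S| \leq s(t-1)+1 \big\}.
\]
\end{theorem}

\noindent
Since a tree has no triangles, the sets $\{x\} \cup S$ above are exactly the
vertex sets of the induced stars $K_{1,r}$ with $t \leq r \leq s(t-1)+1$.
This is how the result is phrased in \cite{BBV}.

\begin{proof}
Write $J = J_t(G)$.

$(\subseteq)$ Let $P = J^s:\langle T\rangle$ be prime, with $T$ a monomial.
For a variable $z \notin P$ we have
$J^s:\langle zT\rangle = P:\langle z\rangle = P$. After multiplying $T$ by
such variables, we may therefore assume that $b_T(z) = 0$ for all
$z \notin P$. As $T \notin J^s$, the inequality \eqref{star} fails at some
vertex $x$. Choose $S \subseteq N(x)$ minimal under inclusion such that
\begin{equation}\label{violated}
\sum_{y \in S} w_T(x,y) > (t-1)\, b_T(x).
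\end{equation}
Then $S \neq \emptyset$, and each term of the sum is at least $1$.

By \eqref{wbound}, $b_T$ is positive on $\{x\} \cup S$, so these variables
lie in $P$. For any other variable $z$, replacing $T$ by $zT$ leaves
\eqref{violated} unchanged, so $zT \notin J^s$ and $z \notin P$. Thus
$P = \langle \{x\} \cup S\rangle$. Each term in \eqref{violated} is at most
$b_T(x)$, so $|S| \geq t$. By minimality, omitting one term leaves $|S|-1$
positive integers with sum at most $(t-1)b_T(x) \leq s(t-1)$. So
$|S| \leq s(t-1)+1$.

$(\supseteq)$ Let $P = \langle \{x\} \cup S\rangle$, where $S \subseteq N(x)$
and $t \leq |S| \leq s(t-1)+1$. Because $|S| \leq s(t-1)+1 \leq s|S|$, there
are integers $e_y \in \{1,\ldots,s\}$, for $y \in S$, with sum $s(t-1)+1$.
We show that $P = J^s:\langle T\rangle$ for
\[
T = \prod_{y \in S} y^{s-e_y} \prod_{z \in V_G \setminus (\{x\} \cup S)} z^s .
\]
Here $b_T(x) = s$, $b_T(y) = e_y$ for $y \in S$, and $b_T$ vanishes
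elsewhere. So $w_T(x,y) = e_y$ for $y \in S$. Every other edge has an end
outside $\{x\} \cup S$, so $w_T$ vanishes on it. At $x$, the left side of
\eqref{star} therefore exceeds the right side by exactly $1$. Multiplying $T$
by a monomial outside $P$ does not change $b_T$, and hence the monomial ideal
$J^s:\langle T\rangle$ is contained in $P$.

Now let $U = vT$ with $v \in \{x\} \cup S$, and compare \eqref{star} at $x$
for $T$ and for $U$. If $v \in S$, the left side drops by $1$ and the right
side is unchanged. If $v = x$, the left side drops by $|S| \geq t$ and the
right side by $t-1$. In both cases $U$ satisfies \eqref{star} at $x$. At a
vertex outside $\{x\} \cup S$ the left side is zero. At $y \in S$ the left
side is $w_U(x,y)$, which is at most $(t-1)b_U(y)$: for $t \geq 2$ this
follows from \eqref{wbound}, and for $t=1$ the inequality at $x$ forces
$w_U(x,y) = 0$. So $U \in J^s$, and $P \subseteq J^s:\langle T\rangle$.
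\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
In Theorem \ref{assprimes}, only the bound $s(t-1)+1$ depends on $s$. It is
non-decreasing, which gives the persistence property, and it is constant when
$t=1$, which gives $\astab(J_1(G)) = 1$.

Let $t>1$, and let $s_0$ be the least $s \geq 1$ with
$s(t-1)+1 \geq \Delta(G)$. For $s \geq s_0$ the upper bound on $|S|$ holds
automatically, so $\astab(J_t(G)) \leq s_0$, with equality if $s_0 = 1$. If
$s_0 > 1$, then $\Delta(G) > (s_0-1)(t-1)+1 \geq t$. For a vertex $x$ of
degree $\Delta(G)$, the prime $\langle \{x\} \cup N(x)\rangle$ is then
associated to $J_t(G)^{s_0}$, but has too many generators to be associated to
$J_t(G)^{s_0-1}$. Hence $\astab(J_t(G)) = s_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
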